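\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lo}{\mathfrak l}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\bD}{\bar D}
\newcommand{\bu}{\bar u}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bord}{\overline{ord}}
\DeclareMathOperator{\diag}{diag}

\title[The B\"acklund Problem for Klein--Gordon Equations]{The B\"acklund Problem for Nonlinear Klein--Gordon Equations}
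\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the local B\"acklund problem for the equations $u_{xy}=f(u)$ with $f$ holomorphic, allowing transformations of any finite rank and any order. Two such equations are related only if they are point equivalent or are the wave and Liouville equations. Nontrivial transformations exist precisely for the wave, linear Klein--Gordon, Liouville, sine-Gordon and Tzitzeica equations. For every other $f$, all integrable extensions are solved by quadratures. Every auto-B\"acklund transformation of the sine-Gordon equation is a composition of the classical ones with a point symmetry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In asymptotic coordinates, B\"acklund's construction of pseudospherical surfaces becomes a first-order system relating two solutions of the sine-Gordon equation. Over $\C$, the equation can be written as
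\begin{equation}\label{SG}
u_{xy}=4\sinh u,
\end{equation}
and the system, which contains a constant $\lambda\ne0$, as
\begin{equation}\label{SGT}
(\tilde u-u)_x=-4\lambda\sinh\frac{\tilde u+u}{2},\qquad
(\tilde u+u)_y=-\frac4\lambda\sinh\frac{\tilde u-u}{2}.
\end{equation}
A few other \emph{Klein--Gordon equations}
\begin{equation}\label{KG}
u_{xy}=f(u)
\end{equation}
have transformations of this kind. For example, the system
\begin{equation}\label{LW}
(u+v)_x=e^{(u-v)/2},\qquad (u-v)_y=2e^{(u+v)/2}
\end{equation}
relates the Liouville equation $u_{xy}=e^u$ to the wave equation $v_{xy}=0$. The Tzitzeica equation $u_{xy}=e^u-e^{-2u}$ has a transformation that uses two auxiliary unknowns instead of one (see \cite{RS}).

The \emph{B\"acklund problem} of Goursat \cite{Goursat} asks which pairs of equations are related in this way. For the class \eqref{KG}, it was taken up in the 1970s by McLaughlin and Scott \cite{MS}, Dodd and Bullough \cite{DB} and Shadwick \cite{Shadwick}. They considered first-order transformations of a prescribed shape and were led to the condition that $f''$ be a constant multiple of $f$. The Tzitzeica equation violates this condition. Thus a negative result obtained under an ansatz does not decide whether a given equation has a B\"acklund transformation. One has to allow any number of auxiliary unknowns (the \emph{rank}) and derivatives of any \emph{order}.

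More recent work treats hyperbolic Monge--Amp\`ere systems geometrically. Clelland \cite{C02} classified the homogeneous transformations of rank $1$, and Clelland and Ivey \cite{CI13} studied those of sine-Gordon type. Hu bounded the generality of generic transformations of rank $1$ \cite{Hu1}, found obstructions in the Euler--Lagrange case \cite{Hu2}, and began the study of rank $2$ \cite{Hu3}. Darboux integrable equations are treated in \cite{CI09} and \cite{AF}. Nonexistence theorems with no bound on rank or order were proved by Igonin \cite{Igonin} for evolution equations of KdV type; see also \cite{IM}.

Here we solve the problem for the class \eqref{KG}, with no such bound. Call $f$ \emph{classical} if it has one of the forms
\begin{equation}\label{list}
a+bu,\qquad ae^{\kappa u},\qquad ae^{\kappa u}+be^{-\kappa u},\qquad ae^{\kappa u}+be^{-2\kappa u}
\end{equation}
with complex constants $a,b,\kappa$. Up to point transformations, these give the wave equation, the equation $u_{xy}=u$, and the Liouville, sine-Gordon and Tzitzeica equations. Our main result is Theorem \ref{main}:
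\begin{quote}
\emph{Two equations of the form \eqref{KG} are related by a B\"acklund transformation, of any finite rank and order, if and only if they are point equivalent or are equivalent to the wave and Liouville equations. The transformation can be nontrivial if and only if $f$ is classical.}
\end{quote}
For instance, the equation $u_{xy}=u^3-u$ and the double sine-Gordon equation have no nontrivial auto-B\"acklund transformation, and nothing relates the sine-Gordon equation to the Tzitzeica equation. On the way we prove Theorem \ref{tower}, which applies in particular to Lax pairs, with or without a spectral parameter:
\begin{quote}
\emph{If $f$ is not classical, every integrable extension of \eqref{KG} is solved by successive quadratures.}
\end{quote}
For the sine-Gordon equation we also find all the transformations (Theorem \ref{SGthm}):
\begin{quote}
\emph{Every auto-B\"acklund transformation of \eqref{SG} is a composition of finitely many transformations \eqref{SGT} and a point symmetry.}
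\end{quote}

The list \eqref{list} is the one that Zhiber and Shabat \cite{ZS} obtained for the existence of higher symmetries. Their theorem is not used here.

The proofs rest on two observations. First, every integrable extension carries a canonical sequence of vector fields. Their commutators produce gauge symmetries until the extension has been reduced to first order (Sections \ref{fields} and \ref{reduction}). Second, a first-order extension realizes a certain graded Lie algebra by vector fields on a finite-dimensional manifold. This bounds the rank of the pairing between opposite degrees, and the bound fails unless $f$ is classical (Section \ref{obstruction}).

Several ingredients have predecessors. Linearizations as pseudo-differential operators come from the symmetry approach \cite{MSS}. The reduction to first order is an analogue of the central extensions that Igonin \cite{Igonin} found for evolution equations. First-order extensions are the prolongation structures of Wahlquist and Estabrook \cite{WE}, studied for the sine-Gordon equation in \cite{FM}. The root string argument in Section \ref{obstruction} follows ideas of Kac \cite{Kac}; for the growth of Lie algebras attached to \eqref{KG}, see \cite{Mill}. The last step of Section \ref{SGsection} is the familiar factorization of a Darboux matrix (c.f.\ \cite{TU}).

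\section{Definitions and Notations}

Everything below is holomorphic and local; real-analytic equations are included by complexification. The functions $f$ and $g$ are defined on discs. We pass to smaller connected open sets without comment, and $\phi\neq0$ means that $\phi$ is not identically zero.

\subsection{Infinite Prolongations}
Let $\E_f$ be the infinite prolongation of \eqref{KG}. Its coordinates are $x,y,u=u_0=\bu_0$ and, for $i\geq1$, the derivatives $u_i=\p^iu/\p x^i$ and $\bu_i=\p^iu/\p y^i$. A function depends on finitely many coordinates, an open set restricts finitely many coordinates, and a vector field may be an infinite formal sum. The total derivatives are $D=D_x$ and $\bD=D_y$. Thus
\[
D=\frac{\p}{\p x}+\sum_{i\ge0}u_{i+1}\frac{\p}{\p u_i}+V_f,\qquad\text{where}\quad
V_\psi=\sum_{j\ge1}\bD^{j-1}\big(\psi(u)\big)\frac{\p}{\p\bu_j}.
\]
The \emph{mirror image} of a statement is obtained by exchanging $x,u_i,D$ with $y,\bu_i,\bD$. We call $f$ \emph{exponential} if $f=ae^{\kappa u}$. This includes the constants.

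\subsection{Coverings {\rm(c.f.\ \cite{KV}, \cite{Igonin})}}

\begin{Def}
A \emph{covering of rank $k$} of $\E_f$ is an open set $N\subset\E_f\times\C^k$ together with commuting lifts of $D$ and $\bD$, denoted by the same letters.
\end{Def}

If $w=(w^1,\dots,w^k)$ are the fibre coordinates, a covering is a system for $w_x$ and $w_y$ that is compatible by virtue of \eqref{KG}. Its right-hand sides may involve $x,y,w$ and derivatives of $u$ of any finite order. A vector field is \emph{vertical} if it is tangent to the fibres of $N\to\E_f$.

\begin{Def}
A \emph{first integral} is a function killed by $D$ and $\bD$. A covering is \emph{irreducible} if every first integral on every open subset is locally constant. A \emph{gauge symmetry} is a vertical vector field that commutes with $D$ and $\bD$.
\end{Def}

On $\E_f$ itself all first integrals are constant. Hence a generic level set of a nonconstant first integral is a covering of smaller rank. Repeating this, we find irreducible coverings through a dense set of points of $N$. This amounts to fixing all parameters.

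If $c\ne0$ is a gauge symmetry, choose fibre coordinates in which $c=\p/\p w^k$. Then $Dw$ and $\bD w$ do not depend on $w^k$. So $w^1,\dots,w^{k-1}$ define a covering $N/c$, and $w^k$ is recovered from it by a quadrature. If $N$ is irreducible, so is $N/c$.

\subsection{B\"acklund Transformations}

\begin{Def}
A \emph{B\"acklund transformation} relating $\E_f$ and $\E_g$ is a covering $N$ of $\E_f$ together with a change of coordinates that identifies $N$ with a covering of $\E_g$ and preserves the plane field spanned by the total derivatives. We write $x',y',v$ for the variables of $\E_g$, and $D',\bD'$ for its total derivatives. An irreducible B\"acklund transformation is \emph{trivial} if $x',y',v$ are functions of $x,y,u$ alone. It is then a point transformation.
\end{Def}

The two ranks need not be equal, and the independent variables need not be preserved. Generic level sets of first integrals are again B\"acklund transformations, so it suffices to study irreducible ones.

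\begin{remark}
An integrable extension, in the sense of \cite{Hu1}, of the Monge--Amp\`ere system of \eqref{KG} or of any of its prolongations becomes a covering after infinite prolongation. So our definition includes the B\"acklund transformations of \cite{Hu1}, in every rank.
\end{remark}

\section{The Characteristic Vector Fields of a Covering}\label{fields}

Let $N$ be a covering of $\E_f$. Call a sequence $\xi=(\xi_i)_{i\in\mathbb Z}$ of vector fields on $N$ \emph{admissible} if each $\xi_i$ kills $x$ and $y$, if $[\xi_i,D]=\xi_{i-1}$, and if each function is killed by $\xi_i$ for all large $i$. Its \emph{symbol} assigns to a function $\phi$ the formal pseudo-differential operator
\[
\xi(\phi)=\sum_i\xi_i(\phi)D^i .
\]
Such operators are composed by the rule $D^i\circ a=\sum_{l\ge0}\binom il D^l(a)D^{i-l}$. The commutation condition says that $\xi(D\phi)=D\circ\xi(\phi)$.

\begin{lemma}\label{unique}
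There is a unique admissible sequence $(\p_i)$ whose symbol, written $\phi\mapsto\phi_*$, satisfies $u_*=1$. Every admissible sequence satisfies $\xi(\phi)=\phi_*\circ\xi(u)$.
\end{lemma}

\begin{proof}
Choose $r\ge1$ such that $Dw$ involves no $u_i$ with $i\ge r$. Put $\p_i=\p/\p u_i$ for $i\ge r$, and define the remaining fields by $\p_{i-1}=[\p_i,D]$. This sequence is admissible. Its members project to $\E_f$: the field $\p_i$ projects to $\p/\p u_i$ for $i\ge0$, and $\p_{-1}$ projects to $V_{f'}$. So $\p_{-1}$ kills $x$, $y$ and all $u_j$, and then so does every $\p_i$ with $i<0$. Hence $u_*=1$.

Let $\xi$ be admissible. After subtracting the admissible sequence with symbol $\phi_*\circ\xi(u)$, we may assume $\xi(u)=0$, and we must show that $\xi=0$. We have $\xi(u_j)=0$ for all $j$. Let $z=(w,\bu_1,\dots,\bu_s)$, with $s$ so large that $Dz$ depends only on $x,y,z$ and the $u_j$. If $i$ were the largest index with $\xi_iz\ne0$, we would have $\xi_iz=\xi_{i+1}Dz-D\xi_{i+1}z=0$. So $\xi(z)=0$ for all large $s$.
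\end{proof}

\begin{corollary}\label{rules}
Every gauge symmetry commutes with every $\p_i$. Moreover,
\begin{equation}\label{barD}
[\p_i,\bD]=\sum_{j>i}c_{ij}\p_j,
\end{equation}
where the $c_{ij}$ are functions of $u,u_1,u_2,\dots$ only.
\end{corollary}

\begin{proof}
If $c$ is a gauge symmetry, the sequence $[c,\p_i]$ is admissible and kills $u$. The sequence $[\p_i,\bD]$ is admissible, and its symbol at $u$ is $(\bu_1)_*=D^{-1}\circ f'$, because $D\bu_1=f$. So its symbol at $\phi$ is $\phi_*\circ D^{-1}\circ f'$.
\end{proof}

By uniqueness, the $\p_i$ descend to the corresponding fields on $N/c$. They also restrict to the corresponding fields on level sets of first integrals.

The \emph{order} $\ord\phi$ is the largest $i$ with $\p_i\phi\ne0$, or $-\infty$ if there is none. It may be negative; for instance, $\ord\bu_1=-1$ if $f'\neq0$. We have $\ord D\phi=\ord\phi+1$, and \eqref{barD} gives
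\begin{equation}\label{lead}
\ord\phi\le n\quad\Longrightarrow\quad \ord\bD\phi\le n\ \text{ and }\ \p_n\bD\phi=\bD\p_n\phi .
\end{equation}
The mirror images of $\p_i$ and $\ord$ are denoted by $\bp_i$ and $\bord$.

For $f$ not exponential, define
\[
\nu(f)=\begin{cases}\infty&\text{if $f$ is affine},\\ 2&\text{if $f=ae^{\kappa u}+b$ with $ab\kappa\ne0$},\\ 1&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{transitive}
Let $f$ be non-exponential and $\nu=\nu(f)$. On $\E_f$, the $\p_i$ with $i\ge-\nu$ and their iterated brackets generically span all directions in any finite set of the coordinates $u_i,\bu_j$. There is a function of order $-\nu$ on $\E_f$ if $\nu<\infty$, and there are functions of arbitrarily low finite order if $\nu=\infty$.
\end{lemma}

\begin{proof}
The $\p_i$ with $i\ge0$ give the $u_i$-directions.

If $f=a+bu$ with $b\ne0$, then $(\bu_j)_*=b^jD^{-j}$. So $\p_{-j}=b^j\p/\p\bu_j$ and $\ord\bu_j=-j$.

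If $\nu=1$, then $f'$ is not exponential. So there is a value $u^0$ at which $f''\ne0$ and $f''^2\ne f'f'''$. For a suitable constant $c$, the function $\psi=f'-cf''$ has a simple zero at $u^0$. The fields $V_{f'}=\p_{-1}$ and $V_{f''}=[\p_0,\p_{-1}]$ are available, and hence so is $V_\psi$. At a point where $u=u^0$ and all other $\bu_j$ vanish, $V_\psi$ is zero, and its linearization sends $\p/\p\bu_j$ to $\psi'(u^0)\,\p/\p\bu_{j+1}$. The value of $(\ad V_\psi)^jV_{f''}$ there is therefore
\[
\big(-\psi'(u^0)\big)^jf''(u^0)\,\frac{\p}{\p\bu_{j+1}} .
\]
So these fields span at one point, and by analyticity they span generically. Also $\ord\bu_1=-1$.

If $\nu=2$, we may assume $f=e^u+b$. Put $T_0=\bu_2-\frac12\bu_1^2$ and $T_j=\bD^jT_0$. Since $DT_0=-b\bu_1$, we have $(T_0)_*=-bD^{-2}\circ e^u$, and $\ord T_0=-2$. Use $\bu_1,T_0,T_1,\dots$ as coordinates in place of $\bu_1,\bu_2,\dots$. By \eqref{lead},
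\[
\p_{-1}=e^u\frac{\p}{\p\bu_1},\qquad
\p_{-2}\equiv-be^u\sum_{j\ge0}B_j\frac{\p}{\p T_j}\mod\frac{\p}{\p\bu_1},
\]
where $B_j=e^{-u}\bD^je^u$. We have $B_{j+1}=\bu_1B_j+\bD B_j$ and $\bD\bu_1=T_0+\frac12\bu_1^2$. So $B_j$ has degree $j$ in $\bu_1$, with a positive constant as leading coefficient. The fields $(\ad\p_{-1})^j\p_{-2}$ therefore form a triangular system in the $\p/\p T_j$.
\end{proof}

\begin{Prop}\label{constants}
Let $f$ be non-exponential and let $N$ be irreducible.
\begin{enumerate}
\item If $\bD\phi=0$, then $\phi$ is a function of $x$. If $D\phi=0$, then $\phi$ is a function of $y$.
\item The infimum of the finite orders of functions on $N$ is $-\nu(f)$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $l=\infty$ or $l=\nu(f)$, let $\mathcal I_l$ be the set of local functions killed by all $\p_i$ with $i\ge-l$. Suppose that $z^1,\dots,z^r\in\mathcal I_l$ are independent together with $x,y$. By Lemma \ref{transitive}, a combination of the $dz^a$ with no $dw$-component is a combination of $dx$ and $dy$. So $r$ is at most the rank of $N$. Take $r$ maximal. Then the elements of $\mathcal I_l$ are locally functions of $x,y,z$.

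The set $\mathcal I_\infty$ is stable under $D$ and $\bD$. These therefore induce commuting fields on $(x,y,z)$-space, which have $r$ independent common integrals. Irreducibility gives $r=0$. Now $D\phi=0$ implies $\phi_*=0$, so $\phi$ is a function of $x,y$, and hence of $y$ alone. With the mirror image, this proves (1).

The set $\mathcal I_{\nu(f)}$ is stable under $\bD$ by \eqref{lead}. The induced field on $(x,y,z)$-space has $r+1$ independent integrals, so $r=0$ by (1). Thus a function of order less than $-\nu(f)$ has order $-\infty$. Together with Lemma \ref{transitive}, this proves (2).
\end{proof}

\section{Reduction to First Order}\label{reduction}

In this section, $f$ is non-exponential and $N$ is an irreducible covering of $\E_f$.

\begin{lemma}\label{parallel}
A vertical field $c\ne0$ with $[c,\bD]=0$ can be written as $c=\sum_s\rho_s(x)c_s$, where the $c_s$ are nonzero gauge symmetries and the $\rho_s$ are linearly independent over $\C$.
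\end{lemma}

\begin{proof}
The fields $c^{(l)}=(\ad D)^lc$ are vertical and commute with $\bD$. Let $c^{(r)}$ be the first one that is a combination of its predecessors, with functions as coefficients. Bracketing with $\bD$ shows that $\bD$ kills the coefficients. So they are functions of $x$, by Proposition \ref{constants}. By solving a linear ODE in $x$, we replace $c^{(0)},\dots,c^{(r-1)}$ with combinations that also commute with $D$. Now expand $c$ in these and collect terms.
\end{proof}

\begin{Def}
The covering $N$ is \emph{tame} if $[\p_i,\p_j]=[\bp_i,\bp_j]=0$ for all $i,j\ge0$.
\end{Def}

\begin{lemma}\label{top}
If $N$ is not tame, then some nonzero vertical field $[\p_i,\p_j]$ with $i,j\ge0$ commutes with $\bD$, or the mirror image of this holds. In particular, $N$ has a nonzero gauge symmetry.
\end{lemma}

\begin{proof}
The fields $[\p_i,\p_j]$ with $i,j\ge0$ are vertical. They vanish for large $i+j$, because $\p_i=\p/\p u_i$ for large $i$ and each $\p_jw$ involves finitely many coordinates. If they do not all vanish, choose $c=[\p_i,\p_j]\ne0$ with $i+j$ maximal.

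By the Jacobi identity and \eqref{barD}, $[c,\bD]$ is a combination of commutators with a larger index sum, which vanish, and of the $\p_l$ with $l\ge1$. But $[c,\bD]$ is vertical, whereas $\p_l$ projects to $\p/\p u_l$. So $[c,\bD]=0$, and Lemma \ref{parallel} applies.
\end{proof}

\begin{Prop}\label{normal}
Let $N$ be tame. There are fibre coordinates $w$, and vector fields $H$, $X$, $Y(u)$ on the manifold $Q$ with coordinates $(x,y,w)$, such that
\[
\p_0=\frac{\p}{\p u}+H,\qquad \p_i=\frac{\p}{\p u_i}\quad(i\ge1),\qquad \bp_j=\frac{\p}{\p\bu_j}\quad(j\ge0),
\]
and such that, on functions on $Q$,
\begin{equation}\label{DXY}
D=X+u_1H,\qquad \bD=Y(u).
\end{equation}
These fields satisfy
\begin{equation}\label{XYH}
[X,Y(u)]=f(u)H,\qquad \frac{dY}{du}=-[H,Y(u)].
\end{equation}
If the rank of $N$ is positive, then $H\ne0$.
\end{Prop}

\begin{proof}
The fields $[\p_i,\bp_j]$ with $i,j\ge0$ also vanish for large $i+j$. Suppose that one of them is nonzero, and take $i+j$ maximal. Bracket $[\p_{i+1},\bp_j]=0$ with $D$ and use the mirror image of \eqref{barD}:
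\[
0=[\p_i,\bp_j]+\sum_{l>j}[\p_{i+1},\bar c_{jl}\bp_l].
\]
Since $\p_{i+1}$ kills the $\bar c_{jl}$, the sum vanishes. This is a contradiction. Hence all $\p_i$ and $\bp_j$ with $i,j\ge0$ commute.

All but finitely many of these are coordinate fields, and the others involve finitely many coordinates. The Frobenius theorem gives fibre coordinates $w$ killed by the $\p_i$ with $i\ge1$ and by the $\bp_j$ with $j\ge0$. The vertical field $H=\p_0-\bp_0$ commutes with these fields, so it is a field on $Q$.

The commutation rules with $D$ and $\bD$ now give $\p_1Dw=Hw$. They also show that $Dw$ is killed by $\p_i$ $(i\ge2)$ and $\bp_j$ $(j\ge0)$, and that $\bD w$ is killed by $\p_i$ and $\bp_i$ $(i\ge1)$. This is \eqref{DXY}. On functions on $Q$,
\[
0=[D,\bD]=[X,Y]-fH+u_1\Big(\frac{dY}{du}+[H,Y]\Big),
\]
which is \eqref{XYH}. If $H=0$, then $Y$ is independent of $u$ and commutes with $X$. The common integrals of $X$ and $Y$ are first integrals of $N$, so the rank is $0$.
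\end{proof}

\section{An Obstruction to Tame Coverings}\label{obstruction}

\begin{theorem}\label{Lie}
Suppose that vector fields $H\ne0$, $X$ and $Y(u)$ on a manifold of finite dimension $d$ satisfy \eqref{XYH}. Then $f$ is classical.
\end{theorem}

\begin{proof}
Replace $(X,H)$ by $(-X,-H)$. Then $[X,Y]=fH$ and $dY/du=\delta Y$, where $\delta=\ad H$. Put $X_i=\delta^iX$ and $Y_j=\delta^jY(u)$. Differentiating in $u$ and applying $\delta$, we obtain
\begin{equation}\label{local}
[X_i,Y_j]=(-1)^if^{(i+j)}(u)H.
\end{equation}
Let $\g_0=\C H$. For $k>0$, let $\g_k$ and $\g_{-k}$ be the spans over $\C$ of the Lie monomials of degree $k$ in the $X_i$ and in the $Y_j$, respectively. The Jacobi identity gives $[\g_k,\g_l]\subset\g_{k+l}$. In particular, there is a pairing
\[
\g_k\times\g_{-k}\to\C,\qquad [Z,W]=\langle Z,W\rangle H .
\]
Its value on two monomials is a universal polynomial in the coefficients of \eqref{local}.

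\medskip\noindent{\bf Step 1.} \emph{For every $k$, the pairing has rank at most $2d$.}

Fix a point at which $H$ is nonzero. If $Z$ and $W$ both vanish there, so does $[Z,W]$, and hence $\langle Z,W\rangle=0$. Thus the pairing vanishes on a product of two subspaces of codimension at most $d$. This proves the claim.

For $k=1$, it follows that the matrix $(f^{(i+j)}(u))_{i,j\ge0}$ has rank at most $2d$. By analyticity, $f$ satisfies a linear ODE with constant coefficients, of order at most $2d$. So the span $V$ of $f$ and its derivatives has finite dimension. Let $h$ be the operator $d/du$ on $V$.

\medskip\noindent{\bf Step 2.} \emph{If $f$ is a polynomial, it is affine.}

Say that a function $\psi$ is \emph{represented} if there are fields $Z$ and $W(u)$ with $[Z,W]=\psi H$ and $dW/du=\delta W$. By Step 1, represented polynomials have degree less than $2d$. If $\psi$ is represented, then so are all constant linear combinations of $\psi$ and its derivatives, by \eqref{local}. In Appendix \ref{calc} we verify two more facts:
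\begin{enumerate}
\item[(a)] if $u^2$ is represented, so is $u^3$;
\item[(b)] if $\psi$ is represented, so is $(2\psi^2\psi'''-3\psi\psi'\psi''+\psi'^3)'$.
\end{enumerate}
For $\psi$ monic of degree $m\ge3$, the expression in parentheses in (b) has leading term $m(4-3m)u^{3m-3}$. Its derivative has degree $3m-4>m$. So a represented polynomial of degree at least $2$ would produce represented polynomials of unbounded degree.

\medskip\noindent{\bf Step 3.} \emph{If $h$ has a nonzero eigenvalue, then $f$ is classical.}

For any endomorphism $\eta$ of $V$, there is a $\mathbb Z$-graded Lie algebra whose components of degree $-1,0,1$ are $V,\C H,V^*$, with
\[
[H,\psi]=\eta\psi,\qquad [H,\omega]=-\omega\circ\eta,\qquad [\omega,\psi]=\omega(\psi)H
\qquad(\psi\in V,\ \omega\in V^*).
\]
This holds because every local Lie algebra is the local part of a graded Lie algebra \cite[Proposition 4]{Kac}. Let $r_k(\eta)$ be the rank of the pairing between monomials of degree $k$ and $-k$ in it. This is the rank of a matrix whose entries are polynomial in $\eta$, and it is invariant under conjugation of $\eta$.

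For $\eta=h$, evaluation at a point $u^0$ and the element $f$ generate $V^*$ and $V$ under $\ad H$. They satisfy the same relations \eqref{local} as $X$ and $Y(u^0)$. So $r_k(h)\le2d$. The semisimple part $h_s$ lies in the closure of the conjugacy class of $h$. Hence $r_k(h_s)\le2d$ for all $k$.

We work in the algebra of $h_s$. Choose dual eigenbases of $V^*$ and $V$. Take two distinct members $e,a$ of the first, and let $e^*,a^*$ be the dual vectors. Write $[H,e]=pe$ and $[H,a]=qa$. We claim:
\begin{equation}\label{Serre}
\text{if $q\ne0$, then $2q+lp=0$ for some integer $l\ge0$.}
\end{equation}
Suppose not. Put $a_i=(\ad e)^ia$ and $b_i=(\ad e^*)^ia^*$. Then
\[
[e^*,a_i]=-\gamma_ia_{i-1},\qquad \gamma_i=\tfrac i2\big(2q+(i-1)p\big)\ne0\quad(i\ge1).
\]
Also $[a_i,a^*]=(\ad e)^iH$, which equals $H$, $-pe$ and $0$ for $i=0$, $i=1$ and $i\ge2$, respectively. Substitute this in
\[
[a_i,b_j]=\sum_{l=0}^j(-1)^l\binom jl(\ad e^*)^{j-l}\big[(\ad e^*)^la_i,\,a^*\big].
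\]
We find that $[a_i,b_j]=0$ for $i\ge j+2$, and by symmetry for $j\ge i+2$. We also find
\[
[a_i,b_i]=t_iH,\qquad t_i=\gamma_1\cdots\gamma_i\,\frac{q+ip}{q}\ne0 .
\]
Now consider pairs of even integers $0\le i<j$ with a fixed sum $k$. Distinct pairs are disjoint. So the pairing between the elements $[a_i,a_j]$ and $[b_i,b_j]$ is diagonal, with entries
\[
\big\langle[a_i,a_j],[b_i,b_j]\big\rangle=t_it_j(2q+kp)\ne0 .
\]
The number of pairs is unbounded as $k$ runs through the even integers. This contradicts $r_{k+2}(h_s)\le2d$ and proves \eqref{Serre}.

Count the eigenvalues of $h$ with multiplicity. One of them is nonzero. By \eqref{Serre}, all of them are nonzero, and the ratio of any two is negative. So there are at most two, and they are distinct. If there are two, then $-2q/p$ and $-2p/q$ are positive integers with product $4$. Hence $q/p\in\{-1,-2,-\frac12\}$, and $f$ has one of the forms \eqref{list}.
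\end{proof}

\begin{theorem}\label{tower}
Let $f$ be non-classical and let $N$ be an irreducible covering of $\E_f$. If $N$ is tame, its rank is $0$. In general, there are fibre coordinates such that $Dw^i$ and $\bD w^i$ depend only on $w^1,\dots,w^{i-1}$ and the coordinates of $\E_f$.
\end{theorem}

\begin{proof}
The first statement follows from Proposition \ref{normal} and Theorem \ref{Lie}. So if the rank is positive, Lemma \ref{top} gives a gauge symmetry $c\ne0$. Apply induction to $N/c$.
\end{proof}

\section{Classification of B\"acklund-Related Pairs}

In this section, $N$ is an irreducible B\"acklund transformation relating $\E_f$ and $\E_g$. The symbols $\p_i$, $\phi_*$ and $\ord$ refer to the covering of $\E_f$.

\begin{Prop}\label{basic}
The function $f$ is exponential if and only if $g$ is. Suppose that neither is. Then, after exchanging $x'$ and $y'$ if necessary, $x'=x'(x)$ and $y'=y'(y)$. Moreover, $f$ is affine if and only if $g$ is. If neither is affine, then
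\[
\ord v=\bord v=\nu(g)-\nu(f).
\]
\end{Prop}

\begin{proof}
Write $D'=aD+b\bD$ and suppose that $ab\ne0$. For large $s$, we can solve for $u_{s+1}$ and $\bu_{s+1}$ in terms of $D'u_s$, $D'\bu_s$, $w$ and the coordinates involving at most $s$ derivatives. So all functions on $N$ are functions of the iterated $D'$-derivatives of a fixed finite set. This is impossible, because these derivatives involve only finitely many of the coordinates $\bD'^jv$. The same argument applies to $\bD'$. Thus we may assume that $D'$ is a multiple of $D$ and that $\bD'$ is a multiple of $\bD$.

If $f=ae^{\kappa u}$, then $I=u_2-\frac\kappa2u_1^2$ and $DI$ are independent functions killed by $\bD$, hence by $\bD'$. By Proposition \ref{constants}(1), $g$ must be exponential too.

Suppose that neither function is exponential. Since $\bD x'=Dy'=0$, we have $x'=x'(x)$ and $y'=y'(y)$. It follows that $\phi\mapsto\phi_*$, expanded in powers of $D'$, is the symbol of an admissible sequence for the covering of $\E_g$. Let $\phi_{*}'$ and $\ord'$ refer to that covering. Lemma \ref{unique} gives $\phi_*=\phi_{*}'\circ v_*$. Taking $\phi=u$ shows that $v_*\ne0$. Thus $\ord v$ is finite, and
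\begin{equation}\label{shift}
\ord\phi=\ord'\phi+\ord v .
\end{equation}
The remaining statements follow from Proposition \ref{constants}(2) and its mirror image.
\end{proof}

Until Theorem \ref{main}, assume that $f$ and $g$ are neither exponential nor affine. Put $\alpha=dx'/dx$, $\beta=dy'/dy$, $n=\ord v$ and $\ell=\p_nv\ne0$. We have
\begin{equation}\label{veq}
D\bD v=\alpha\beta\,g(v),\qquad\text{hence}\qquad D\circ(\bD v)_*=\alpha\beta\,g'(v)\,v_* .
\end{equation}
So $\ord\bD v=n-1$, and \eqref{lead} gives $\bD\ell=0$. Therefore
\begin{equation}\label{ell}
\ell=\ell(x),\qquad \p_{n-1}\bD v=\alpha\beta\,\ell\,g'(v).
\end{equation}
For every gauge symmetry $c$ of $N\to\E_f$ and every $i\ge n$, we have $\p_i(cv)=c(\p_iv)=0$. That is,
\begin{equation}\label{cv}
\ord(cv)<n .
\end{equation}

\begin{Prop}\label{descent}
Suppose that $n\le0$. After dividing $N$ by finitely many successive gauge symmetries of both coverings, we obtain a B\"acklund transformation that is tame over $\E_f$.
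\end{Prop}

\begin{proof}
Suppose that $N$ is not tame. By Lemmas \ref{parallel} and \ref{top}, up to a mirror image, there is a nonzero field
\[
c=[\p_i,\p_j]=\sum_s\rho_s(x)c_s,\qquad i,j\ge0,
\]
with $c_s$ and $\rho_s$ as in Lemma \ref{parallel}. Since $n\le0$, both $\p_iv$ and $\p_jv$ are functions of $x$. So $cv=0$. Put $\phi_s=c_sv$. Then
\[
\sum\rho_s\phi_s=0,\qquad D\bD\phi_s=\alpha\beta g'(v)\phi_s .
\]
Apply $D\bD$ to the first relation to obtain $\sum\rho_s'\bD\phi_s=0$. Apply $D$ once more:
\[
\sum\rho_s''\bD\phi_s+\alpha\beta g'(v)\sum\rho_s'\phi_s=0 .
\]
By \eqref{cv} and \eqref{lead}, $\p_n$ kills all $\phi_s$ and $\bD\phi_s$. Applying $\p_n$ therefore gives $\alpha\beta\ell\,g''(v)\sum\rho_s'\phi_s=0$. Since $g''\ne0$, we have $\sum\rho'_s\phi_s=0$.

By iteration, $\sum\rho_s^{(l)}\phi_s=0$ for all $l$. The Wronskian of the $\rho_s$ is nonzero, so every $\phi_s$ vanishes. Thus $c_1$ kills $x',y',v$ and commutes with $D',\bD'$. It is a gauge symmetry of both coverings, and $N/c_1$ is an irreducible B\"acklund transformation of smaller rank with the same $n$. Repeat.
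\end{proof}

\begin{lemma}\label{exponents}
Suppose that $n=0$ and that $N$ is tame over $\E_f$. If a polynomial $\chi$ satisfies $\chi(d/du)f'=0$, then $\chi(\ell\,d/dv)g''=0$.
\end{lemma}

\begin{proof}
In the coordinates of Proposition \ref{normal},
\[
(\ad\p_0)^l\p_{-1}=V_{f^{(l+1)}}+(\ad H)^{l+1}X .
\]
So $Z=\chi(\ad\p_0)\p_{-1}$ is the vertical field $\chi(\ad H)[H,X]$. By \eqref{XYH}, $[(\ad H)^lX,Y(u)]=f^{(l)}(u)H$. Hence $[Z,\bD]=[Z,Y(u)]=0$. By Lemma \ref{parallel} and \eqref{cv}, $Zv$ has negative order, and then so does $Z\bD v=\bD Zv$. On the other hand, $\p_0\bD v=0$, so \eqref{ell} gives
\[
Z\bD v=\chi(\p_0)\,\p_{-1}\bD v=\alpha\beta\ell\,\big(\chi(\ell\,d/dv)g'\big)(v).
\]
Now apply $\p_0$.
\end{proof}

\begin{theorem}\label{main}
Let $f$ and $g$ be holomorphic.
\begin{enumerate}
\item There is a B\"acklund transformation relating $\E_f$ and $\E_g$ if and only if the two equations are locally point equivalent, or one is point equivalent to the wave equation and the other to the Liouville equation.
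\item When this is so, there is a nontrivial irreducible one if and only if $f$ is classical.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be an irreducible B\"acklund transformation. We use Proposition \ref{basic}. If $f$ is exponential, so is $g$, and each equation is point equivalent to the wave or the Liouville equation. If $f$ is affine and nonconstant, so is $g$, and both equations are point equivalent to $u_{xy}=u$.

In the remaining case, exchange the equations if necessary so that $\nu(f)\ge\nu(g)$. Then $n\le0$, and by Proposition \ref{descent} we may assume that $N$ is tame over $\E_f$.

If $f$ is not classical, Theorem \ref{tower} shows that $N$ has rank $0$ over $\E_f$. So $v$ is a function on $\E_f$ with $\ord v\le0$ and $\bord v\le0$. It is therefore a function of $x,y,u$, and the transformation is trivial.

If $f$ is classical, then $\nu(f)=1$, so $\nu(g)=1$ and $n=0$. If $g$ is not classical, the previous paragraph applies with the equations exchanged. If $g$ is classical, then each of $f$ and $g$ is a combination of two exponentials. By Lemma \ref{exponents}, the exponents of $f$ are $\ell$ times those of $g$. An affine change of $v$ and a rescaling of $x'$ then turn one equation into the other.

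This proves necessity in both parts. Sufficiency is classical (see \cite{RS}). The system \eqref{LW} relates the Liouville and wave equations. The sine-Gordon equation has the transformation \eqref{SGT}. The wave equation, the equation $u_{xy}=u$ and the Liouville equation have, respectively,
\begin{align*}
(v-u)_x&=0,& (v+u)_y&=0;\\
(v-u)_x&=v+u,& (v+u)_y&=v-u;\\
(v+u)_x&=2\sinh\tfrac{u-v}2,& (u-v)_y&=2e^{(u+v)/2}.
\end{align*}
In all five systems $\p_0v\ne\bp_0v$. The Tzitzeica equation has the rank-$2$ transformation (see \cite{RS}, \cite{Hu1})
\[
e^v=2ab-e^u,\qquad
\begin{aligned}
a_x&=u_xa+e^{-u}b-a^2, & a_y&=e^u-ab,\\
b_y&=u_yb+e^{-u}a-b^2, & b_x&=e^u-ab,
\end{aligned}
\]
for which $\p_{-1}v=-2a-4b^2e^{-u-v}\ne0$. A function $v(x,y,u)$ has $\p_0v=\bp_0v$ and $\p_{-1}v=0$. So each of these systems contains a nontrivial irreducible B\"acklund transformation.
\end{proof}

\section{All Transformations of the Sine-Gordon Equation}\label{SGsection}

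\begin{theorem}\label{SGthm}
Let $N$ be an irreducible B\"acklund transformation relating \eqref{SG} to itself. On an open subset of $N$ there are functions
\[
u=u^{(0)},\ u^{(1)},\ \dots,\ u^{(r)}\qquad(r\ge0)
\]
such that each consecutive pair satisfies \eqref{SGT} for some constant $\lambda\ne0$, and $(x',y',v)$ is the image of $(x,y,u^{(r)})$ under a point symmetry of \eqref{SG}.
\end{theorem}

\begin{proof}
Here $n=0$. Applying Proposition \ref{descent} on both sides, we may assume that both coverings are tame. By Lemma \ref{exponents} and its mirror image, $\ell=\pm1$ and $\bp_0v=\pm1$. Replacing $v$ by $-v$ if necessary, we have $v=u+t$, where $t$ is a function on the manifold $Q$ of Proposition \ref{normal}.

The functions on $Q$ are those with $\ord\le0$ and $\bord<0$. By \eqref{shift} and its mirror image, both coverings give the same $Q$. Let $K$ be its field of meromorphic functions.

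Put
\[
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Lambda(u)=\begin{pmatrix}0&e^u\\e^{-u}&0\end{pmatrix},\qquad \Lambda=\Lambda(0).
\]
Let $\lambda$ now be an indeterminate. The Lax pairs of $u$ and $v$ are
\begin{align*}
A^u&=\tfrac12(Du)\sigma+\lambda\Lambda,& B^u&=\lambda^{-1}\Lambda(u),\\
A^v&=\tfrac12(Dv)\sigma+\alpha\lambda\Lambda,& B^v&=\beta\lambda^{-1}\Lambda(v).
\end{align*}
In each case, $D-A$ and $\bD-B$ commute. Call a matrix of Laurent polynomials in $\lambda$ \emph{twisted} if its diagonal entries are even and its other entries are odd. Let $\lo$ be the Lie algebra of traceless twisted matrices with coefficients in $K$. Conjugation by $\diag(\lambda,1)$ identifies $\lo$ with $\fsl_2(K[\mu^{\pm1}])$, where $\mu=\lambda^2$.

We shall construct a gauge transformation between the two Lax pairs that is a Laurent polynomial in $\lambda$, and then factor it.

\medskip\noindent{\bf Step 1.} \emph{An isomorphism between subalgebras of $\lo$.}

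Consider triples $(\xi,p,q)$, where $\xi$ is a meromorphic vector field on $Q$ and $p,q\in\lo$. They are bracketed as the first-order operators $\xi+(p\oplus q)$. Put
\begin{align*}
\tilde H&=\big(H,\ -\tfrac12\sigma,\ -\tfrac12\ell\sigma\big),\\
\tilde X&=\big(X,\ -\lambda\Lambda,\ -\tfrac12(Xt)\sigma-\alpha\lambda\Lambda\big),\\
\tilde Y(u)&=\big(Y(u),\ -\lambda^{-1}\Lambda(u),\ -\beta\lambda^{-1}\Lambda(u+t)\big).
\end{align*}
Since $Dv=\ell u_1+Xt$, the operators $D-A^u\oplus A^v$ and $\bD-B^u\oplus B^v$ act on functions on $Q$ as $\tilde X+u_1\tilde H$ and $\tilde Y(u)$. Hence these triples satisfy \eqref{XYH}. Define $\g_k$ from them as in Section \ref{obstruction}. Let $\A$ be the $K$-span of all the $\g_k$. It is the smallest $K$-space of triples that contains $\tilde H,\tilde X,\tilde Y(u)$ and is closed under brackets.

The triples defined in the same way from the second covering satisfy
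\[
\tilde H=\ell\tilde H_v,\qquad \tilde X=\alpha\tilde X_v+(Xt)\tilde H_v,\qquad \tilde Y(u)=\beta\tilde Y_v(u+t).
\]
They have the same $K$-span as the first ones, so they generate the same $\A$.

Let $\h=\{(0,p,q)\in\A\}$. This is a Lie algebra over $K$ of finite codimension in $\A$. The middle components of $\g_k$ are constant matrices times $\lambda^k$, and together they span $\lo$. So the image $\h_1$ of $\h$ under $(0,p,q)\mapsto p$ has finite codimension in $\lo$.

We claim that the kernel $\mathfrak k=\{(0,0,q)\in\A\}$ is zero. The leading matrices in the last components of $\g_1$ have no common centralizer in $\fsl_2$, and the same holds for $\g_{-1}$. So, for $0\ne(0,0,q)\in\mathfrak k$,
\begin{equation}\label{raise}
\begin{gathered}
\text{some element of $\ad\g_{1}$ raises the highest power of $\lambda$ in $q$,}\\
\text{and some element of $\ad\g_{-1}$ lowers the lowest.}
\end{gathered}
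\end{equation}
Let $\mathfrak r_k\subset\g_k$ consist of the triples with zero middle component. Then $\mathfrak r_0=0$ and $[\g_{\pm1},\mathfrak r_k]\subset\mathfrak r_{k\pm1}$. Let $R_+$ and $R_-$ be the $K$-spans of the $\mathfrak r_k$ with $k>0$ and with $k<0$. Since middle components are constant, $\mathfrak k\subset R_++R_-$.

The space $R_+$ is stable under $\ad\g_{-1}$ and contains no negative powers of $\lambda$. By \eqref{raise}, $R_+\cap\mathfrak k=0$. So $R_+$ embeds in the space of vector fields on $Q$ and has finite dimension over $K$. In the same way, so does $R_-$. Hence $\mathfrak k$ has finite dimension. It is stable under $\ad\g_{\pm1}$, so $\mathfrak k=0$ by \eqref{raise}.

The same arguments apply to the last component. Thus $\h$ is the graph of an isomorphism $\varphi:\h_1\to\h_2$ between subalgebras of finite codimension in $\lo$. Since $[\A,\h]\subset\h$, we have
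\begin{equation}\label{equiv}
\varphi\circ(\xi+\ad p)=(\xi+\ad q)\circ\varphi\qquad\text{for all }(\xi,p,q)\in\A .
\end{equation}

\medskip\noindent{\bf Step 2.} \emph{The isomorphism is a gauge transformation.}

In this step we regard $\lo$ as $\fsl_2(K[\mu^{\pm1}])$. In $\fsl_2$, with Killing form $(\,,\,)$, we have
\[
\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,\ad z_{\pi(1)}\ad z_{\pi(2)}\ad z_{\pi(3)}=(z_1,[z_2,z_3])\cdot\mathrm{id}.
\]
Indeed, the left side is alternating and invariant, so it is a scalar, which is found by taking the trace.

Let $Z_i\subset K[\mu^{\pm1}]$ be the $K$-algebra generated by these scalars with $z_1,z_2,z_3\in\h_i$. It preserves $\h_i$ and acts faithfully on it. So $\varphi$ induces an isomorphism $\tau:Z_1\to Z_2$ with $\varphi(\zeta z)=\tau(\zeta)\varphi(z)$.

Because $\h_i$ has finite codimension, we can choose $z_1,z_2,z_3\in\h_i$ with $\mu z_1\in\h_i$ and $(z_1,[z_2,z_3])\ne0$. So the fraction field of $Z_i$ is $K(\mu)$, and $\tau(\mu)$ is a fractional linear function of $\mu$. By localization, $\varphi$ extends to a $\tau$-semilinear automorphism of $\fsl_2(K(\mu))$, which still satisfies \eqref{equiv}. Therefore
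\[
\varphi(z)=G\,z(\tau(\mu))\,G^{-1}\qquad\text{for some }G\in\mathrm{GL}_2(K(\mu)).
\]

Applying \eqref{equiv} to $z$ and to $\mu z$ shows that $X$, $H$ and $Y(u)$ kill $\tau(\mu)$. By irreducibility, $\tau$ has constant coefficients.

Next take $(\xi,p,q)=\tilde X$. The elements $(\xi+\ad p)^k\sigma$ have poles of unbounded order at $\mu=\infty$. So their images $(\xi+\ad q)^k\varphi(\sigma)$ have poles of unbounded order at $\tau^{-1}(\infty)$. But $q$ is polynomial in $\mu$, so $\xi+\ad q$ does not increase the order of a pole at any point of $\C$. Hence $\tau(\infty)=\infty$. Using $\tilde Y(u)$ in the same way, we obtain $\tau(0)=0$. So $\tau$ is a dilation. A symmetry $(x',y')\mapsto(cx',y'/c)$ rescales $\lambda$ in the second Lax pair, so we may assume $\tau(\mu)=\mu$.

Return to twisted matrices. Scale $G$ so that its entries are coprime Laurent polynomials. By \eqref{equiv},
\[
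DG=A^vG-GA^u+sG,\qquad \bD G=B^vG-GB^u+\bar sG
\]
for scalars $s,\bar s$. By coprimality, these are Laurent polynomials. We have $D\det G=2s\det G$ and $\bD\det G=2\bar s\det G$. Comparing highest and lowest powers shows that $s$ and $\bar s$ do not depend on $\lambda$. So the ratios of the coefficients of $\det G$ are first integrals, and hence constants. Dividing $G$ by the square root of one nonzero coefficient, we obtain a twisted matrix with
\begin{equation}\label{Darboux}
DG=A^vG-GA^u,\qquad \bD G=B^vG-GB^u,\qquad 0\ne\det G\in\C[\lambda^{\pm2}].
\end{equation}

\medskip\noindent{\bf Step 3.} \emph{Factorization.}

Suppose that $\det G$ has a root $\lambda_0\ne0$. If $G(\lambda_0)=0$, divide $G$ by $\lambda^2-\lambda_0^2$. Otherwise, $\ker G(\lambda_0)$ is a line preserved by $D-A^u(\lambda_0)$ and $\bD-B^u(\lambda_0)$. It cannot be a coordinate axis. So it is spanned by $(\rho,1)^T$, where $\rho\ne0$ and
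\[
D\rho=(Du)\rho+\lambda_0(1-\rho^2),\qquad \bD\rho=\lambda_0^{-1}(e^u-e^{-u}\rho^2).
\]
These equations say that $u$ and $\tilde u=2\log\rho-u$ satisfy \eqref{SGT} with the constant $\lambda_0$. Comparing powers of $\lambda$, one checks that
\[
T=1-\frac{\lambda_0}{\lambda}\begin{pmatrix}0&\rho\\ \rho^{-1}&0\end{pmatrix}
\quad\text{satisfies}\quad
DT=A^{\tilde u}T-TA^u,\quad \bD T=B^{\tilde u}T-TB^u .
\]
We have $\det T=1-\lambda_0^2\lambda^{-2}$, and $T$ has the same kernels as $G$ at $\pm\lambda_0$. So $GT^{-1}$ is a twisted matrix of Laurent polynomials. It satisfies \eqref{Darboux} with $\tilde u$ in place of $u$, and its determinant has fewer nonzero roots.

After finitely many steps, $u$ has been replaced by $u^{(r)}$ and $\det G$ is a monomial. Let $G_+$ and $G_-$ be the highest and lowest nonzero coefficients of $G$. Each is diagonal or antidiagonal, and \eqref{Darboux} gives
\[
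\alpha\Lambda G_+=G_+\Lambda,\qquad \beta\Lambda(v)G_-=G_-\Lambda(u^{(r)}).
\]
It follows that $G_\pm$ are invertible, that $\alpha^2=\beta^2=1$, and that $G_+$ is a multiple of $1$, $\sigma$, $\Lambda$ or $\sigma\Lambda$. Since $\det G$ is a monomial, $G$ has only one term, and $G_+=G_-$. Hence $\beta\Lambda(v)=\alpha\Lambda(\pm u^{(r)})$, that is,
\[
e^v=\alpha\beta\,e^{\pm u^{(r)}},\qquad \frac{dx'}{dx}=\alpha=\pm1,\qquad \frac{dy'}{dy}=\beta=\pm1 .
\]
This is a point symmetry of \eqref{SG}.
\end{proof}

\section{Concluding Remarks}

\subsection{Regarding the Tzitzeica Equation}
By Propositions \ref{basic} and \ref{descent}, every irreducible auto-B\"acklund transformation of the Tzitzeica equation reduces to one of the first-order form \eqref{DXY}. We expect that the method of Section \ref{SGsection}, applied to the twisted loop algebra of $\fsl_3$, factors it into classical transformations. We have not proved this.

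\subsection{Regarding Other Monge--Amp\`ere Systems}
Theorem \ref{main} concerns pairs in which both equations have the form \eqref{KG}. Theorem \ref{tower} also restricts the transformations from a non-classical equation \eqref{KG} to an arbitrary system, since they must be built from quadratures. Energy, momentum and the Lorentz boost always provide such quadratures. Are there any others, and which Monge--Amp\`ere systems can be reached through them?

\appendix

\section{Calculations in Theorem \ref{Lie}}\label{calc}

We verify (a) and (b) in Step 2 of the proof. Rename the represented function as $f$ and the representing fields as $X,Y(u)$. Write
\[
f_i=f^{(i)}(u),\qquad \mathsf y=\ad Y(u),\qquad [ij]=[X_i,X_j],\qquad [ijk]=[X_i,[jk]],
\]
and so on. Put $Z_k=(\ad X)^{k-1}X_1$ and $W_k=\mathsf y^kH$. Then $dW_k/du=\delta W_k$, so the pair $Z_k,W_k$ represents a function. We have
\[
[W_k,Z_k]=\sum_{j=0}^k(-1)^j\binom kj\,\mathsf y^{k-j}\delta\,\mathsf y^jZ_k=\sum_{j=0}^k(-1)^j\binom kj\theta_j\,H,
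\]
where $\theta_j$ is defined by $\mathsf y^{k-j}\delta\,\mathsf y^jZ_k=\theta_jH$. Clearly $\theta_k=0$.

For a monomial $Z$ of degree $l$ in the $X_i$, write $\mathsf y^lZ=\zeta_ZH$. Since $d\mathsf y/du=[\delta,\mathsf y]$, we have $\mathsf y^l\delta Z=-\zeta_Z'H$. Therefore, for $j<k$,
\[
\mathsf y^jZ_k=\sum c_Z(u)Z\quad\Longrightarrow\quad \theta_j=-\sum c_Z\,\zeta_Z' .
\]
Everything is computed from $\mathsf yX_i=(-1)^{i+1}f_iH$ and the Leibniz rule.

\subsection*{Proof of (b)}
We have
\begin{align*}
\mathsf y[01]&=-f_0X_2-f_1X_1, & \zeta_{[01]}&=f_0f_2-f_1^2,\\
\mathsf y[02]&=-f_0X_3+f_2X_1, & \zeta_{[02]}&=f_1f_2-f_0f_3 .
\end{align*}
For $Z_3=[001]$, it follows that
\begin{align*}
\mathsf yZ_3&=-2f_0[02]-f_1[01],\\
\mathsf y^2Z_3&=2f_0^2X_3+f_0f_1X_2+(f_1^2-2f_0f_2)X_1,\\
\zeta_{Z_3}&=2f_0^2f_3-3f_0f_1f_2+f_1^3 .
\end{align*}
Hence $\theta_1=\theta_2=-2f_0^2f_4+f_0f_1f_3+2f_0f_2^2-f_1^2f_2$. So $[W_3,Z_3]=\theta_0H$, that is, $[Z_3,W_3]=\zeta_{Z_3}'H$.

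\subsection*{Proof of (a)}
Let $f=u^2$. Monomials that contain an $X_i$ with $i\ge3$ contribute nothing to the result, and we omit them. Then $\zeta_{X_1}=2u$, $\zeta_{X_2}=-2$, and
\[
\begin{array}{c|l|c}
Z&\mathsf yZ&\zeta_Z\\ \hline
{[01]}&-u^2X_2-2uX_1&-2u^2\\
{[02]}&2X_1&4u\\
{[12]}&2X_2&-4\\
{[001]}&-2u^2[02]-2u[01]&-4u^3\\
{[002]}&-u^2[12]+2[01]&0\\
{[101]}&-u^2[12]+2u[02]&12u^2\\
{[0001]}&-u^2[101]-3u^2[002]-2u[001]&-4u^4
\end{array}
\]
For $Z_4=[0001]$, this gives
\[
\mathsf y^2Z_4=4u^4[12]+2u^3[02]-2u^2[01],\qquad \mathsf y^3Z_4=10u^4X_2+8u^3X_1 .
\]
Hence $(\theta_0,\theta_1,\theta_2,\theta_3)=(16,0,-16,-16)\,u^3$. So
\[
[W_4,Z_4]=(16-96+64)u^3H=-16u^3H,
\]
and $u^3$ is represented.

\begin{thebibliography}{MSS91}

\bibitem[AF14]{AF} I.~M. Anderson and M.~E. Fels, \emph{B\"acklund transformations for Darboux integrable differential systems: examples and applications}, arXiv:1407.3011.

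\bibitem[Cle02]{C02} J.~N. Clelland, \emph{Homogeneous B\"acklund transformations of hyperbolic Monge--Amp\`ere systems}, Asian J. Math. \textbf{6} (2002), 433--480.

\bibitem[CI09]{CI09} J.~N. Clelland and T.~A. Ivey, \emph{B\"acklund transformations and Darboux integrability for nonlinear wave equations}, Asian J. Math. \textbf{13} (2009), 15--64.

\bibitem[CI13]{CI13} J.~N. Clelland and T.~A. Ivey, \emph{Geometric characterization and classification of B\"acklund transformations of sine-Gordon type}, arXiv:1311.4016.

\bibitem[DB76]{DB} R.~K. Dodd and R.~K. Bullough, \emph{B\"acklund transformations for the sine-Gordon equations}, Proc. Roy. Soc. London A \textbf{351} (1976), 499--523.

\bibitem[FM95]{FM} J.~D. Finley and J.~K. McIver, \emph{Infinite-dimensional Estabrook--Wahlquist prolongations for the sine-Gordon equation}, arXiv:solv-int/9506002.

\bibitem[Gou25]{Goursat} \'E. Goursat, \emph{Le probl\`eme de B\"acklund}, M\'emorial des Sciences Math\'ematiques 6, Gauthier-Villars, 1925.

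\bibitem[Hu19a]{Hu1} Y. Hu, \emph{Geometry of B\"acklund transformations I: generality}, arXiv:1902.04658.

\bibitem[Hu19b]{Hu2} Y. Hu, \emph{Geometry of B\"acklund transformations II: Monge--Amp\`ere invariants}, arXiv:1904.02827.

\bibitem[Hu20]{Hu3} Y. Hu, \emph{Rank 2 B\"acklund transformations of hyperbolic Monge--Amp\`ere systems}, arXiv:2010.02078.

\bibitem[Igo06]{Igonin} S. Igonin, \emph{Coverings and fundamental algebras for partial differential equations}, J. Geom. Phys. \textbf{56} (2006), 939--998.

\bibitem[IM18]{IM} S. Igonin and G. Manno, \emph{On Lie algebras responsible for zero-curvature representations and B\"acklund transformations of $(1+1)$-dimensional scalar evolution PDEs}, arXiv:1804.04652.

\bibitem[Kac68]{Kac} V.~G. Kac, \emph{Simple irreducible graded Lie algebras of finite growth}, Math. USSR-Izv. \textbf{2} (1968), 1271--1311.

\bibitem[KV89]{KV} I.~S. Krasil'shchik and A.~M. Vinogradov, \emph{Nonlocal trends in the geometry of differential equations: symmetries, conservation laws, and B\"acklund transformations}, Acta Appl. Math. \textbf{15} (1989), 161--209.

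\bibitem[MS73]{MS} D.~W. McLaughlin and A.~C. Scott, \emph{A restricted B\"acklund transformation}, J. Math. Phys. \textbf{14} (1973), 1817--1828.

\bibitem[MSS91]{MSS} A.~V. Mikhailov, A.~B. Shabat and V.~V. Sokolov, \emph{The symmetry approach to classification of integrable equations}, in: What Is Integrability?, Springer, 1991, 115--184.

\bibitem[Mil17]{Mill} D.~V. Millionschikov, \emph{Lie algebras of slow growth and Klein--Gordon equation}, arXiv:1711.03706.

\bibitem[RS02]{RS} C. Rogers and W.~K. Schief, \emph{B\"acklund and Darboux Transformations}, Cambridge University Press, 2002.

\bibitem[Sha78]{Shadwick} W.~F. Shadwick, \emph{The B\"acklund problem for the equation $\p^2z/\p x^1\p x^2=f(z)$}, J. Math. Phys. \textbf{19} (1978), 2312--2317.

\bibitem[TU00]{TU} C.-L. Terng and K. Uhlenbeck, \emph{B\"acklund transformations and loop group actions}, Comm. Pure Appl. Math. \textbf{53} (2000), 1--75.

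\bibitem[WE75]{WE} H.~D. Wahlquist and F.~B. Estabrook, \emph{Prolongation structures of nonlinear evolution equations}, J. Math. Phys. \textbf{16} (1975), 1--7.

\bibitem[ZS79]{ZS} A.~V. Zhiber and A.~B. Shabat, \emph{Klein--Gordon equations with a nontrivial group}, Soviet Phys. Dokl. \textbf{24} (1979), 607--609.

\end{thebibliography}

\end{document}
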